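\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\P{{\mathbb{P}}}
\def\E{{\mathbb{E}}}
\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}
\def\F{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\Cov{\textup{Cov}}

\title{Sharp stability and sensitivity of the voter model under conservative noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amir, Angel, Baldasso, and de la Riva bounded the probability that the consensus opinion of the voter model changes when its updates are reordered by an interchange process or by Brownian motions, and conjectured that their bound locates the onset of exclusion sensitivity. We determine this probability up to universal constants, for both noises, all connected graphs, and all noise levels. We also give a necessary and sufficient condition for sensitivity. The conjecture holds when all degrees are comparable, and in this case we find the order of the covariance at all times. It fails for general graphs, where stability and sensitivity need not even be separated by a single threshold. The proofs identify the spectral sample of the consensus with an explicit Markov chain.
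\end{abstract}

\section{Introduction}

Noise stability and noise sensitivity, introduced by Benjamini, Kalai, and Schramm \cite{BKS}, describe whether a function of many random inputs retains its value after a slight perturbation. A perturbation is conservative if it only rearranges the inputs. Noises of this kind were studied by Broman, Garban, and Steif \cite{BGS} and by Garban and Vanneuville \cite{GV}, mainly for percolation.

For the voter model, Amir, Angel, Baldasso, and Peretz \cite{AABP} computed exactly how the consensus opinion responds to resampling the clocks, and the answer depends on the graph only through its size. Conservative perturbations of the clocks were introduced by Amir, Angel, Baldasso, and de la Riva \cite{AABR}, who proved stability bounds and left sensitivity open. Here the geometry matters, and our purpose is to identify the quantity through which it enters.

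Let $G=(V,E)$ be a simple connected graph with $n\geq3$ vertices. Write $d(v)$ for the degree of $v$, $\delta$ and $\Delta$ for the minimum and maximum degrees, $\vec E$ for the set of directed edges, and $m=2|E|$. The initial opinions are independent Bernoulli$(p)$ variables, with $p\in(0,1)$ fixed. Every directed edge $(x,y)$ rings at rate one, and when it does, $y$ adopts the opinion of $x$. The rings form a Poisson process $\theta$ on $\vec E\times\R_+$. Their edges, listed chronologically, form an i.i.d.\ uniform sequence $\omega$, which drives the discrete-time model. Let $f$ be the eventual consensus opinion.

We consider the two noises of \cite{AABR}. The \textbf{interchange noise} exchanges each pair of consecutive entries of $\omega$ at rate one. The \textbf{Brownian noise} moves the time stamps of $\theta$ by independent Brownian motions reflected at the origin. In both cases, $f^t$ denotes the consensus opinion after the noise has run for time $t$, with the same initial opinions. We set
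\begin{equation}
\eps(t)=\begin{cases}\min\{t,\sqrt t\}/m&\text{for the interchange noise},\\ \sqrt t&\text{for the Brownian noise}.\end{cases}
\end{equation}

The main result of \cite{AABR} is the bound
\begin{equation}\label{eq:old}
\P(f\neq f^t)\leq 3t\,\frac{n\Delta}{|E|}
\end{equation}
for the interchange noise. For the Brownian noise, they obtain a bound of order $n\Delta\sqrt t$ when $|E|\sqrt t$ is bounded. Their Conjecture 1.7 asserts that $t\asymp|E|/(n\Delta)$ is the threshold between stability and sensitivity for the interchange noise. We know of no earlier sensitivity result for either noise.

To state our results, let $q_\tau(v,x)$ be the heat kernel of the random walk on $G$ that crosses each incident edge at rate one. We will see that
\begin{equation}\label{eq:Q}
Q(v,y)=\frac{n}{n-1}\sum_{x\sim y}\int_0^\infty\big(q_\tau(v,x)-q_\tau(v,y)\big)^2\,d\tau
\end{equation}
is a stochastic matrix. Let $(Y_j)_{j\geq0}$ be the Markov chain with transition matrix $Q$ and uniform starting point. Let $N$ be independent of it, with $\P(N=k)=\frac1n(1-\frac1n)^k$ for $k\geq0$. The \textbf{spectral weight} of $G$ is the random variable
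\begin{equation}
W=\sum_{j=0}^N d(Y_j).
\end{equation}

\begin{theorem}\label{t:main}
There are universal constants $c,C>0$ such that, for either noise, every connected graph with $n\geq3$ vertices, and every $t>0$,
\begin{equation}
c\,\E\big[1\wedge\eps(t)W\big]\leq\frac{\P(f\neq f^t)}{p(1-p)}\leq C\,\E\big[1\wedge\eps(t)W\big].
\end{equation}
\end{theorem}

The mean of $W$ has a simple description. Start two independent random walks from independent uniform vertices, and let $Z$ be the vertex where they first meet. Then $\E[W]=n\E[d(Z)]$, by Lemma \ref{l:mean}.

\begin{corollary}\label{c:mean}
For the interchange noise,
\begin{equation}
\P(f\neq f^t)\leq C\min\{t,\sqrt t\}\,\frac{n\,\E[d(Z)]}{|E|}.
\end{equation}
For the Brownian noise, $\P(f\neq f^t)\leq Cn\,\E[d(Z)]\sqrt t$.
\end{corollary}

As $d(Z)\leq\Delta$, this contains both bounds of \cite{AABR}, up to the numerical constant. Like \eqref{eq:old}, the corollary holds for arbitrary initial opinions independent of the dynamics.

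Consider now a sequence of connected graphs $G_n$ with $n$ vertices, and noise levels $t_n$. The consensus is \textbf{stable at $(t_n)$} if $\P(f_n\neq f_n^{t_n})\to0$, and \textbf{sensitive at $(t_n)$} if $\Cov(f_n,f_n^{t_n})\to0$.

\begin{theorem}\label{t:criterion}
For either noise and any sequences $(G_n)$ and $(t_n)$, the consensus is stable at $(t_n)$ if and only if $\eps_n(t_n)W_n\to0$ in probability. It is sensitive at $(t_n)$ if and only if $\eps_n(t_n)W_n\to\infty$ in probability.
\end{theorem}

For the interchange noise, \cite{AABR} calls the consensus \emph{dynamically exclusion stable} if $\sup_n\P(f_n\neq f_n^t)\to0$ as $t\to0$, and \emph{dynamically exclusion sensitive} if it is sensitive at every fixed $t>0$. By Theorems \ref{t:main} and \ref{t:criterion}, the former holds exactly when $W_n/|E_n|$ is tight, and the latter exactly when $W_n/|E_n|\to\infty$ in probability.

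We always have
\begin{equation}\label{eq:trivial}
\delta(N+1)\leq W\leq\Delta(N+1),\qquad \E[N+1]=n,\qquad\P(N+1\leq x)\leq\frac xn.
\end{equation}
Thus sensitivity holds whenever $\eps_n(t_n)n\delta_n\to\infty$, and the conjecture of \cite{AABR} is true when $\Delta_n/\delta_n$ is bounded. This covers regular graphs and graphs of bounded degree. For such graphs we also obtain the rate of decorrelation.

\begin{theorem}\label{t:regular}
If $\Delta\leq\kappa\delta$, then for either noise and every $t>0$,
\begin{equation}
\Cov(f,f^t)\asymp p(1-p)\Big(\frac1n+\frac1{1+m\,\eps(t)}\Big),
\end{equation}
with constants depending only on $\kappa$. For the interchange noise, the expression in parentheses is of order $n^{-1}+(1+t)^{-1/2}$.
\end{theorem}

Without a condition on the degrees, the conjecture is false.

\begin{theorem}\label{t:examples}
Consider the interchange noise.
\begin{enumerate}
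\item[(a)] There are graphs with $n\Delta_n/|E_n|\to\infty$ on which the consensus is dynamically exclusion stable.
\item[(b)] There are graphs with $n\Delta_n/|E_n|$ bounded on which the consensus is stable at $(t_n)$ if and only if $t_n\to0$, and sensitive at $(t_n)$ if and only if $t_n/n\to\infty$.
\item[(c)] On stars, the consensus is stable at $(t_n)$ if and only if $nt_n\to0$, and sensitive at $(t_n)$ if and only if $nt_n\to\infty$. In particular, it is dynamically exclusion sensitive.
\end{enumerate}
\end{theorem}

\begin{remark}
\normalfont
By (b), the conjecture cannot be repaired by replacing $n\Delta/|E|$ with another deterministic parameter. The examples also answer a question of \cite{AABR} on the Brownian noise: the condition $n\Delta_n\sqrt{t_n}\to0$ is not necessary for stability, and $|E_n|\sqrt{t_n}\to0$ is not sufficient. Our estimates hold up to constants, and we do not identify the limiting covariance in the intermediate regime.
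\end{remark}

\noindent\textbf{Proof overview.} We expand the indicator of the winning vertex in Poisson chaos. The coefficients are products of heat kernel gradients, and their squares give the law of a Markov chain of edges and times, whose vertex component is $(Y_j)_{j\leq N}$. This chain is a spectral sample in the sense of \cite{BKS,GPS}; see \cite{BPY} for the Poisson setting. The expansion is an analogue of the Krylov--Veretennikov formula \cite{VK}, and spectral sets of coalescing flows on the line were described by Tsirelson (see \cite{Tsi}) and by Warren and Watanabe \cite{WW}. The geometric law of $N$ is equivalent to the covariance formula of \cite{AABP}.

Informally, the noise is felt when it reorders two points of the spectral sample, and after a visit to $v$ the next point comes within time $\eps$ with probability of order $1\wedge\eps d(v)$. In Section \ref{s:stab} we prove stability by damping the coefficients that have small gaps, which yields an approximation of small Dirichlet energy. In Section \ref{s:sens} we prove sensitivity through an asymmetry: two nearby points of the spectral sample often form a directed path $(x,y),(y,z)$, but very rarely occur in the opposite order. This is one of the patterns behind the pivotal swaps of \cite{AABR}. Sections \ref{s:reg} and \ref{s:ex} prove Theorems \ref{t:regular} and \ref{t:examples}.

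\section{Preliminaries}

Unless stated otherwise, $c$ and $C$ are positive universal constants that may change from line to line.

\medskip
\noindent\textbf{Duality and the dictator.} For $s\leq u$, let $M_{s,u}(z,z')$ be the indicator that the opinion of $z$ at time $u$ descends from that of $z'$ at time $s$. Lines of descent, read backward in time, are coalescing random walks \cite{Lig}. Hence $\E[M_{s,u}]=q_{u-s}$, and matrices of disjoint intervals are independent. Eventually all opinions descend from a single vertex $D$, the dictator, which is a function of $\omega$. It is uniform, since $q_u(z,z')\to1/n$.

Let $F=\one_D\in\R^V$ be the indicator vector of $D$. We work in the Hilbert space $L^2(\theta;\R^V)$, in which $\|F\|=1$. Let $\rho(t)$ be the probability that the dictators before and after running the noise for time $t$ coincide. Then
\begin{equation}\label{eq:rho}
\P(f\neq f^t)=2p(1-p)\big(1-\rho(t)\big),\qquad\Cov(f,f^t)=p(1-p)\rho(t).
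\end{equation}
For arbitrary initial opinions, we still have $\P(f\neq f^t)\leq1-\rho(t)$.

\medskip
\noindent\textbf{The chaos expansion.} Let $\mathcal S$ be the space of finite configurations $S=((e_j,t_j))_{j\leq k}$, with $k\geq0$, $e_j\in\vec E$, and $0=t_0<t_1<\dots<t_k$. We call $\tau_j=t_j-t_{j-1}$ the gaps of $S$. The measure $dS$ is counting measure in $k$ and in the edges, and Lebesgue measure in the times. Put $\nabla_{e,s}U=U(\theta+(e,s))-U(\theta)$ and
\[
\hat U(S)=\E\big[\nabla_{e_1,t_1}\cdots\nabla_{e_k,t_k}U\big].
\]
The map $U\mapsto\hat U$ is an isometry from $L^2(\theta;\R^V)$ onto $L^2(\mathcal S;\R^V)$ \cite[Theorems 1.1 and 1.3]{LP}. We also view $\hat U$ as a symmetric function of the points. If $\hat U$ vanishes for large $k$, then for almost every $(e,s)$ the variable $\nabla_{e,s}U$ is in $L^2$ and has transform $S\mapsto\hat U(S+(e,s))$ \cite[Section 3]{LP}.

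Suppose that $\theta'$ is obtained by moving the time stamps of $\theta$ independently, according to a Markov kernel with a symmetric density. Then the operator $U\mapsto\E[U(\theta')\mid\theta]$ acts on $\hat U$ by applying that kernel in each time variable. This is the classical second quantization \cite{Sur}. It is immediate for the functionals $U=\prod_{z\in\theta}(1+\phi(z))$, for which $\hat U(S)=e^{\int\phi}\prod_{z\in S}\phi(z)$, and these span a dense subspace.

\medskip
\noindent\textbf{The noise operators.} Each noise defines a self-adjoint semigroup $e^{-tH}$, with $H\geq0$ and $\rho(t)=\langle F,e^{-tH}F\rangle$. By the preceding paragraph, the Dirichlet form of the Brownian noise is
\begin{equation}
\cE(g)=\frac12\int\sum_j|\partial_{t_j}\hat g(S)|^2\,dS.
\end{equation}
Its domain consists of those $g$ whose symmetric transforms lie in the Sobolev space $H^1$ and make this expression finite.

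The interchange noise acts on the subspace $L^2(\omega;\R^V)$. If $\sigma_\ell$ exchanges the entries $\ell$ and $\ell+1$, its Dirichlet form is
\begin{equation}\label{eq:formI}
\cE(g)=\frac12\sum_{\ell\geq1}\|g\circ\sigma_\ell-g\|^2.
\end{equation}
Every $g\in L^2(\omega;\R^V)$ for which the sum is finite is in the domain. Indeed, approximation by the interchange process on finite intervals shows that $t^{-1}\langle g,g-e^{-tH}g\rangle$ is at most the right-hand side of \eqref{eq:formI}.

For either noise, $\rho$ is non-increasing and $\rho\geq|\E F|^2=1/n$. Define
\begin{equation}\label{eq:R}
R(t)=\langle F,(1+tH)^{-1}F\rangle=\int_0^\infty e^{-u}\rho(ut)\,du.
\end{equation}
The spectral theorem gives the standard formulas
\begin{equation}\label{eq:var}
1-R(t)=\min_g\big\{\|F-g\|^2+t\cE(g)\big\},\qquad R(t)=\max_{\|g\|^2+t\cE(g)\leq1}\langle F,g\rangle^2.
\end{equation}
Since $\frac x{1+x}\leq1-e^{-x}\leq\frac{2x}{1+x}$ for $x\geq0$, it also gives
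\begin{equation}\label{eq:rhoR}
1-R(t)\leq1-\rho(t)\leq2\big(1-R(t)\big).
\end{equation}

\subsection{The spectral sample}

For $v\in V$, $e=(x,y)$, and $\tau>0$, let
\[
a_v(e,\tau)=q_\tau(v,x)-q_\tau(v,y),
\]
and let $a_v(e,\tau)=0$ for $\tau\leq0$. Norms of such functions are taken in $L^2(\vec E\times\R)$.

Let $L$ be the generator of the random walk, and let $(\psi_i)$ be an orthonormal basis of eigenvectors of $-L$, with eigenvalues $\lambda_i$. The gradients $(x,y)\mapsto\psi_i(x)-\psi_i(y)$ are orthogonal on $\vec E$ and have squared norms $2\lambda_i$. Hence, for $\varphi_i\in L^2(\R)$,
\begin{equation}\label{eq:parseval}
\Big\|\sum_{i:\lambda_i>0}\varphi_i(\tau)\psi_i(v)\big(\psi_i(x)-\psi_i(y)\big)\Big\|^2=\sum_{i:\lambda_i>0}2\lambda_i\psi_i(v)^2\|\varphi_i\|^2\leq2d(v)\max_i\|\varphi_i\|^2.
\end{equation}
The choice $\varphi_i(\tau)=e^{-\lambda_i\tau}\one_{\tau>0}$ gives $\|a_v\|^2=1-1/n$. In particular, $Q$ is stochastic.

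We now enrich the chain $(Y_j)$. Given the history $\F_{j-1}$ of the first $j-1$ steps, sample $(e_j,\tau_j)$ with density $\frac n{n-1}a_{Y_{j-1}}(e,\tau)^2$. Let $Y_j$ be the head of $e_j$, where the head of $(x,y)$ is $y$, and let $t_j=\tau_1+\dots+\tau_j$.

\begin{lemma}\label{l:chaos}
Let $S=((e_j,t_j))_{j\leq k}$, let $y_j$ be the head of $e_j$, and put $y_0=v$. Then
\begin{equation}
\hat F_v(S)=\frac1n\prod_{j=1}^ka_{y_{j-1}}(e_j,\tau_j).
\end{equation}
Consequently, $\hat F_v(S)^2$ is the density of $\big(Y_0,((e_j,t_j))_{j\leq N}\big)$.
\end{lemma}

\begin{proof}
Let $F'$ be the indicator vector of the dictator determined by the rings after time $t_k$. Then $F^{\mathsf T}=F'^{\mathsf T}M_{t_{k-1},t_k}\cdots M_{0,t_1}$. Adding a ring of $e=(x,y)$ inserts the matrix $I+B_e$ into this product, where $B_e=\one_y(\one_x-\one_y)^{\mathsf T}$. Therefore
\[
\nabla_{e_1,t_1}\cdots\nabla_{e_k,t_k}F_v=F'^{\mathsf T}B_{e_k}M_{t_{k-1},t_k}\cdots B_{e_1}M_{0,t_1}\one_v.
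\]
The random factors are independent, and taking expectations gives the formula. The last assertion follows by writing $\hat F_v(S)^2=\frac1n\P(N=k)\prod_j\frac n{n-1}a_{y_{j-1}}(e_j,\tau_j)^2$.
\end{proof}

We will need two short-time estimates. We have $q_\tau(v,v)\geq1-\tau d(v)$. For $x\neq v$ we have $q_\tau(v,x)\leq\tau$, because $\partial_\tau q_\tau(v,x)\leq\sum_{z\sim x}q_\tau(v,z)\leq1$. Thus, for $\tau>0$,
\begin{align}
|a_v(e,\tau)|&\geq\tfrac12&&\text{if $v$ is an endpoint of $e$ and }\tau\leq\tfrac1{4d(v)},\label{eq:near}\\
|a_v(e,\tau)|&\leq\tau&&\text{if $v$ is not an endpoint of $e$}.\label{eq:far}
\end{align}
In particular, \eqref{eq:near} implies
\begin{equation}\label{eq:lazy}
Q(v,v)\geq\frac1{16},\qquad Q(v,y)\geq\frac1{16\,d(v)}\quad\text{for }y\sim v.
\end{equation}

\begin{lemma}\label{l:mean}
We have $\E[W]=n\,\E[d(Z)]$.
\end{lemma}

\begin{proof}
Let $\Psi(v,v')$ be the expected degree of the first meeting point of independent walks started at $v$ and $v'$. Put $\chi(v)=\sum_{v'}\Psi(v,v')$ and $\bar\Psi=n^{-2}\sum_v\chi(v)=\E[d(Z)]$. If $L_2$ is the generator of the pair of walks, then $L_2\Psi$ vanishes off the diagonal. Summing over the second coordinate gives $L_2\Psi(y,y)=L\chi(y)$. Dynkin's formula, started from $(v,v)$, now yields
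\[
\int_0^\infty\sum_yq_\tau(v,y)^2L\chi(y)\,d\tau=\bar\Psi-d(v).
\]
On the other hand,
\[
\sum_{x\sim y}\big(q_\tau(v,x)-q_\tau(v,y)\big)^2=L\big(q_\tau(v,\cdot)^2\big)(y)-\partial_\tau\big(q_\tau(v,y)^2\big).
\]
Multiply by $\chi(y)$, sum over $y$, and integrate in $\tau$. Since $L$ is symmetric,
\[
\big(1-\tfrac1n\big)Q\chi(v)=\big(\bar\Psi-d(v)\big)-\big(\bar\Psi-\chi(v)\big)=\chi(v)-d(v).
\]
Hence $\chi=\sum_{j\geq0}(1-\frac1n)^jQ^jd$, that is, $\chi(v)=\E[W\mid Y_0=v]$. Averaging over $v$ completes the proof.
\end{proof}

\section{Stability for the voter model}\label{s:stab}

This section proves the upper bound in Theorem \ref{t:main}. We construct a test function for \eqref{eq:var} and then estimate its energy under each noise.

Fix $\eps,w>0$ and let
\[
b_v(e,\tau)=a_v(e,\tau)\min\{1,\tau/\eps\},\qquad\Theta_w=\E\big[(W\wedge w)\one_{N+1\leq w/\delta}\big].
\]
With the notation of Lemma \ref{l:chaos}, define $U\in L^2(\theta;\R^V)$ by
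\begin{equation}\label{eq:U}
\hat U_v(S)=\frac1n\,\one\Big\{\sum_{i=0}^kd(y_i)\leq w\Big\}\prod_{j=1}^kb_{y_{j-1}}(e_j,\tau_j).
\end{equation}
The effect of delaying one ring by $r>0$ is measured by
\[
J(r)=\sum_{e\in\vec E}\int_0^\infty\E\big|U(\theta+(e,s+r))-U(\theta+(e,s))\big|^2\,ds.
\]

\begin{lemma}\label{l:test}
We have
\begin{align}
\|F-U\|^2&\leq\P(W>w)+C\eps\,\Theta_w,\label{eq:close}\\
\int\sum_j|\partial_{t_j}\hat U|^2\,dS&\leq C\,\Theta_w/\eps,\label{eq:sobolev}\\
J(r)&\leq Cr\min\{1,r/\eps\}\,\Theta_w.\label{eq:J}
\end{align}
\end{lemma}

\begin{proof}
For $\lambda>0$, the function $\varphi(\tau)=e^{-\lambda\tau}\min\{1,\tau/\eps\}\one_{\tau>0}$ takes values in $[0,1]$, is $\eps^{-1}$-Lipschitz, and is unimodal, so its total variation is at most $2$. Hence $\|\varphi'\|^2\leq2/\eps$ and $\|\varphi(\cdot+r)-\varphi\|^2\leq2r\min\{1,r/\eps\}$. By \eqref{eq:parseval},
\begin{equation}\label{eq:onefactor}
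\begin{gathered}
\|a_v\one_{\tau\leq\eps}\|^2\leq2\eps\,d(v),\qquad\|\partial_\tau b_v\|^2\leq4d(v)/\eps,\\
\|b_v\one_{\tau\leq r}\|^2\leq\|b_v(\cdot,\cdot+r)-b_v\|^2\leq4r\min\{1,r/\eps\}\,d(v).
\end{gathered}
\end{equation}
The first inequality in the second line holds because $b_v$ vanishes at negative times.

We pass from one factor to the whole product as follows. Suppose that $\|\tilde b_v\|^2\leq\alpha d(v)$ for all $v$. For $1\leq j\leq k$, modify \eqref{eq:U} by using $\tilde b$ in the $j$-th factor. In each other factor, we may keep $b$, translate it in time, or replace it by $a$. Let $A_{j,k}$ be the square of the resulting expression, integrated over the gaps and summed over $v$ and the edges. We claim that
\begin{equation}\label{eq:sum}
\sum_{1\leq j\leq k}A_{j,k}\leq2\alpha\,\Theta_w.
\end{equation}
Indeed, bound the indicator in \eqref{eq:U} by $\one\{\sum_{i<j}d(y_i)\leq w\}\one_{k+1\leq w/\delta}$, and integrate out the factors from last to first. For a fixed edge, the square of any factor other than the $j$-th has time integral at most that of $a^2$. Thus
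\[
A_{j,k}\leq\frac{n\alpha}{n-1}\,\P(N=k)\one_{k+1\leq w/\delta}\,\E\Big[d(Y_{j-1})\one\Big\{\sum_{i<j}d(Y_i)\leq w\Big\}\Big].
\]
The sum over $j\leq k$ of the variables inside the expectation is at most $w\wedge\sum_{i\leq k}d(Y_i)$, which proves \eqref{eq:sum}.

By Lemma \ref{l:chaos},
\[
\|F-U\|^2\leq\P(W>w)+\P(W\leq w\text{ and }\tau_j\leq\eps\text{ for some }j\leq N).
\]
A union bound and \eqref{eq:sum} with $\tilde b=a\one_{\tau\leq\eps}$ give \eqref{eq:close}. Next, $\partial_{t_j}=\partial_{\tau_j}-\partial_{\tau_{j+1}}$, where the second term is absent for $j=k$. So \eqref{eq:sum} with $\tilde b=\partial_\tau b$ gives \eqref{eq:sobolev}.

For \eqref{eq:J}, let $S^{j,r}$ be obtained from $S$ by delaying its $j$-th point by $r$. Since $\hat U$ vanishes for $k>w$, we may apply the isometry to $\nabla_{e,s+r}U-\nabla_{e,s}U$ and obtain
\[
J(r)=\int\sum_j|\hat U(S^{j,r})-\hat U(S)|^2\,dS.
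\]
If the delay preserves the order of the points, it only replaces $\tau_j$ by $\tau_j+r$ and, when $j<k$, $\tau_{j+1}$ by $\tau_{j+1}-r$. We make these changes one at a time and apply \eqref{eq:sum} with $\tilde b=b(\cdot,\cdot\pm r)-b$. By \eqref{eq:onefactor}, these terms satisfy the required bound.

If the order changes, bound the square by $2|\hat U(S)|^2+2|\hat U(S^{j,r})|^2$. The gap after the moving point in $S$ is at most $r$, and so is the gap before it in $S^{j,r}$. The delay is an injective, measure-preserving map on configurations with one marked point. These terms therefore contribute at most
\[
4\int|\hat U(S)|^2\,\#\{j:\tau_j\leq r\}\,dS,
\]
and \eqref{eq:sum} with $\tilde b=b\one_{\tau\leq r}$ finishes the proof.
\end{proof}

The function $U$ depends on the time stamps. For the interchange noise, we average them out.

\begin{lemma}\label{l:transfer}
The function $g=\E[U\mid\omega]$ satisfies
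\begin{equation}\label{eq:transfer}
\sum_{\ell\geq1}\|g\circ\sigma_\ell-g\|^2\leq18\int_0^\infty e^{-mr/2}J(r)\,\frac{dr}r.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_\ell$ act on $\theta$ by exchanging the edges of rings $\ell$ and $\ell+1$ while keeping their times. The time $\gamma_\ell$ between these rings is exponential with rate $m$ and independent of $\omega$. As $\E[e^{m\gamma_\ell/2}]=2$, the conditional Cauchy--Schwarz inequality gives
\[
\|g\circ\sigma_\ell-g\|^2\leq2\,\E\big[e^{-m\gamma_\ell/2}|U\circ\sigma_\ell-U|^2\big].
\]
Write $U[s,s']=U(\theta+(e,s)+(e',s'))$. Sum over $\ell$, apply the Mecke formula (see \cite{LP}) to the two consecutive rings, and introduce an auxiliary time $s_2$ uniform between them. This bounds the left-hand side of \eqref{eq:transfer} by
\[
2\sum_{e,e'}\int_{0<s_1<s_2<s_3}\frac{e^{-m(s_3-s_1)/2}}{s_3-s_1}\,\E\Big[\one_{\{\theta\text{ has no ring in }[s_1,s_3]\}}\big|U[s_1,s_3]-U[s_3,s_1]\big|^2\Big]ds_1ds_2ds_3.
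\]
The square is at most three times the sum of the squared increments along
\[
U[s_1,s_3],\quad U[s_2,s_3],\quad U[s_2,s_1],\quad U[s_3,s_1].
\]
In each step, one added ring moves between two of the three times, at distance $r$ say, while the other stays at the third time. The weight in the integral is at most $e^{-mr/2}/r$.

Now use the Mecke formula in reverse to absorb the motionless ring into $\theta$. Because of the indicator, at most one ring of $\theta$ can play this role. In the three steps it must be, respectively, the first ring after $s_2$, the only ring in $[s_1,s_3]$, and the last ring before $s_2$. Each step therefore contributes at most $6\int_0^\infty e^{-mr/2}J(r)\,dr/r$.
\end{proof}

\begin{proposition}\label{p:stab}
For either noise and all $t,w>0$,
\begin{equation}
1-R(t)\leq\P(W>w)+C\eps(t)\,\Theta_w.
\end{equation}
\end{proposition}

\begin{proof}
Take $\eps=\eps(t)$. For the Brownian noise, use $g=U$ in \eqref{eq:var}. The transform $\hat U$ is Lipschitz and vanishes when two times coincide, so $U$ is in the domain of $\cE$. Since $t=\eps^2$, the claim follows from \eqref{eq:close} and \eqref{eq:sobolev}.

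For the interchange noise, use $g=\E[U\mid\omega]$. Then $\|F-g\|\leq\|F-U\|$, as $F$ is a function of $\omega$. Lemma \ref{l:transfer} and \eqref{eq:J} give
\[
\cE(g)\leq C\Theta_w\min\Big\{\frac1m,\frac1{m^2\eps}\Big\}=C\Theta_w\frac\eps t,
\]
because $t=\max\{m\eps,(m\eps)^2\}$. We conclude again by \eqref{eq:var} and \eqref{eq:close}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:main} and of Corollary \ref{c:mean}]
Proposition \ref{p:stab} with $w=1/\eps(t)$, together with \eqref{eq:rhoR}, gives $1-\rho(t)\leq C\,\E[1\wedge\eps(t)W]$. Both statements follow by \eqref{eq:rho} and Lemma \ref{l:mean}.
\end{proof}

\section{Sensitivity for the voter model}\label{s:sens}

We now complete the proof of Theorem \ref{t:main} and prove Theorem \ref{t:criterion}. Both noises will be compared with a complete reshuffling of the rings inside short time intervals.

For $h>0$, call the intervals $[ih,(i+1)h)$ \emph{blocks}. Let $\Pi_h$ be the conditional expectation given the number of rings of each directed edge in each block. Equivalently, $\Pi_h$ resamples every time stamp uniformly in its block. It therefore acts on transforms by averaging each time variable over its block. Let $\mathsf t$ be the inverse of the function $t\mapsto\eps(t)$. Thus $\mathsf t(h)=\max\{mh,(mh)^2\}$ for the interchange noise, and $\mathsf t(h)=h^2$ for the Brownian noise.

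\begin{lemma}\label{l:poincare}
For either noise and every $g$ in the domain of $\cE$,
\begin{equation}
\|g-\Pi_hg\|^2\leq C\,\mathsf t(h)\,\cE(g).
\end{equation}
\end{lemma}

\begin{proof}
Commuting orthogonal projections satisfy $1-\prod_i\pi_i\leq\sum_i(1-\pi_i)$. For the Brownian noise, apply this to the block averages in the individual time variables of $\hat g$, and use the Poincar\'e inequality on intervals of length $h$.

For the interchange noise, condition on the time stamps, which are independent of $\omega$. The blocks split $\N$ into finite intervals $B$, and $\Pi_hg=\prod_B\pi_Bg$, where $\pi_B$ averages over the permutations of the entries in $B$. The interchange process on a path with $k$ vertices has spectral gap $2-2\cos(\pi/k)\geq4/k^2$; see \cite{CLR}. Hence, if $B(\ell)$ is the interval containing $\ell$,
\[
\|g-\Pi_hg\|^2\leq\sum_{\ell\geq1}\E\big[|B(\ell)|^2\one_{\ell+1\in B(\ell)}\big]\,\|g\circ\sigma_\ell-g\|^2.
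\]
If $\ell+1\in B(\ell)$, then the time $\gamma_\ell$ between rings $\ell$ and $\ell+1$ is at most $h$. Moreover, $|B(\ell)|-2$ is at most the number of rings within time $h$ before ring $\ell$ or after ring $\ell+1$. This number is independent of $\gamma_\ell$ and is dominated by a Poisson variable of mean $2mh$. The expectation is thus at most $C\min\{1,mh\}(1+mh)^2\leq C\,\mathsf t(h)$.
\end{proof}

The next proposition is the main estimate of this section.

\begin{proposition}\label{p:shuffle}
There are universal constants $c_0,c_1\in(0,1)$ with the following property. If $h^2\Delta\leq c_0$, then
\begin{equation}
\|\Pi_hF\|^2\leq\P(N<4)+\P(N\geq4)\,\E\big[\Phi(N)^{1/3}\big],
\end{equation}
where $\Phi(k)=\E\big[\exp\big(-c_1\sum_{j=0}^k\xi_j\big)\big]$ and $\xi_j=1\wedge h\,d(Y_j)$.
\end{proposition}

\begin{proof}
Consider a configuration $S$ with $k$ points, and an odd index $i<k$ such that $t_i$ and $t_{i+1}$ lie in the same block. Call $i$ \emph{good} if $(e_i,e_{i+1})=((x,y),(y,z))$ for some distinct $x,y,z$. Call it \emph{bad} if $(e_i,e_{i+1})=((y,z),(x,y))$ for some distinct $x,y,z$. No index is both. Let $X$ and $X'$ be the numbers of good and bad indices.

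Exchanging $e_i$ and $e_{i+1}$, with the times fixed, turns a good index into a bad one and conversely, and does not affect the other odd indices. These exchanges preserve $dS$ and split $\mathcal S$ into orbits of size $2^{X+X'}$. Let $\mathcal A$ be the orthogonal projection that averages over orbits. The transform of any function in the range of $\Pi_h$ is constant on orbits, so $\|\Pi_hF\|\leq\|\mathcal A\hat F\|$. On an orbit $O$ of size $2^K$ we have $\sum_O3^{-X'}=(4/3)^K$. By Cauchy--Schwarz,
\[
\sum_O|\mathcal A\hat F|^2=2^{-K}\Big|\sum_O\hat F\Big|^2\leq\Big(\frac23\Big)^K\sum_O3^{X'}|\hat F|^2=\sum_O\Big(\frac23\Big)^X2^{X'}|\hat F|^2.
\]
We use this when $k\geq4$, and the fact that $\mathcal A$ is a contraction when $k<4$. By Lemma \ref{l:chaos},
\begin{equation}\label{eq:orbit}
\|\Pi_hF\|^2\leq\P(N<4)+\sum_{k\geq4}\P(N=k)\,\E\big[(2/3)^{X_k}2^{X_k'}\big],
\end{equation}
where $X_k$ and $X'_k$ count the good and bad indices for the first $k$ steps of the enriched chain. Fix $k\geq4$ and put $\Lambda=\sum_{j=0}^{k-4}\xi_j$.

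\emph{Good indices.} For $j\geq0$, let $i$ be the odd element of $\{j+2,j+3\}$, and let $I_j$ be the indicator that $i$ is good. We claim that, for a universal $c_2\in(0,1)$,
\begin{equation}\label{eq:good}
\P(I_j=1\mid\F_j)\geq c_2\xi_j.
\end{equation}
Let $y=Y_j$ if $Y_j$ is not a leaf, and let $y$ be its neighbor otherwise. Since $n\geq3$, we have $d(y)\geq\max\{2,d(Y_j)\}$. By \eqref{eq:lazy}, $Y_{i-1}=y$ with conditional probability at least $16^{-2}$.

Condition on $\F_{i-1}$, assume that $Y_{i-1}=y$, and put $s=1/(4d(y))$. There are $d(y)(d(y)-1)$ pairs $((x,y),(y,z))$ with $x\neq z$. By \eqref{eq:near}, each occurs as $(e_i,e_{i+1})$ with joint density at least $1/16$ on the set $\{t_{i-1}<t_i<t_{i+1}<t_{i-1}+s\}$. The blocks cut an interval of length $s$ into at most $2+s/h$ pieces. By Cauchy--Schwarz, the part of this set where $t_i$ and $t_{i+1}$ share a block has area at least
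\[
\frac{s^2}{2(2+s/h)}\geq\frac{1\wedge h\,d(y)}{96\,d(y)^2}.
\]
Multiplying these bounds proves \eqref{eq:good}.

It follows that $\E[(2/3)^{3I_j}\mid\F_j]\leq e^{-c_2\xi_j/2}$. The variable $I_j$ is $\F_{j+4}$-measurable, and the sum of $I_j$ over those $j\leq k-4$ in one residue class modulo $4$ is at most $X_k$. Successive conditioning gives, for each residue $r$,
\[
\E\Big[(2/3)^{3X_k}\exp\Big(\frac{c_2}2\sum_{j\leq k-4,\ j\equiv r}\xi_j\Big)\Big]\leq1.
\]
Set $c_1=c_2/16$. H\"older's inequality over the four residues yields
\begin{equation}\label{eq:expgood}
\E\big[(2/3)^{3X_k}e^{2c_1\Lambda}\big]\leq1.
\end{equation}

\emph{Bad indices.} Given $\F_i$, the index $i$ can be bad only if $\tau_{i+1}\leq h$ and $e_{i+1}$ is one of at most $\Delta$ edges, none of which has $Y_i$ as an endpoint. By \eqref{eq:far}, this has probability at most $\frac n{n-1}\Delta h^3/3\leq c_0h/2$. Hence
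\[
\E[8^{X'_k}]\leq(1+7c_0h/2)^{k/2}\leq e^{2c_0hk}.
\]
As $h\leq1$, we have $\Lambda\geq h(k-3)\geq hk/4$. The choice $c_0=c_1/8$ therefore gives
\begin{equation}\label{eq:expbad}
\E\big[8^{X_k'}e^{-c_1\Lambda}\big]\leq1.
\end{equation}

Finally, $(2/3)^{X_k}2^{X'_k}$ is the geometric mean of $e^{-c_1\Lambda}$ and the two variables in \eqref{eq:expgood} and \eqref{eq:expbad}. By H\"older's inequality, its expectation is at most $\Phi(k-4)^{1/3}$. Substitute this into \eqref{eq:orbit} and use $\P(N=k)=\P(N\geq4)\P(N=k-4)$.
\end{proof}

We record three consequences. Let $W^{(h)}=\sum_{j=0}^N\xi_j$, and note that $1\wedge W^{(h)}=1\wedge hW$. We have $\P(N<4)\leq4/n$ and $\P(N\geq4)\geq(2/3)^4$. Using Jensen's inequality and $1-x^{1/3}\geq(1-x)/3$, we get, for $h^2\Delta\leq c_0$,
\begin{align}
\|\Pi_hF\|^2&\leq\frac4n+\E\big[e^{-c_1W^{(h)}}\big]^{1/3},\label{eq:cons1}\\
\|F-\Pi_hF\|^2=1-\|\Pi_hF\|^2&\geq c\,\E[1\wedge hW].\label{eq:cons2}
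\end{align}
If $h\Delta\leq c_0$, then also $h^2\Delta\leq c_0$, and $\xi_j\geq h\delta$. In this case,
\begin{equation}\label{eq:cons3}
\|\Pi_hF\|^2\leq\frac4n+\frac1n\sum_{k\geq0}e^{-c_1h\delta(k+1)/3}\leq\frac C{hn\delta}.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:main}]
Let $h=\min\{\eps(t),\sqrt{c_0/n}\}$. By Lemma \ref{l:poincare}, every $g$ in the domain of $\cE$ satisfies
\[
\|F-\Pi_hF\|^2\leq2\|F-g\|^2+2\|g-\Pi_hg\|^2\leq C\big(\|F-g\|^2+t\cE(g)\big).
\]
Combining this with \eqref{eq:var}, \eqref{eq:rhoR}, and \eqref{eq:cons2} gives $1-\rho(t)\geq c\,\E[1\wedge hW]$. If $h=\eps(t)$, we are done by \eqref{eq:rho}. Otherwise $hW\geq\sqrt{c_0}$ on the event $\{N+1\geq n\}$, which has probability at least $1/e$. Then $1-\rho(t)\geq c$, which also suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:criterion}]
The statement about stability follows from Theorem \ref{t:main}. By \eqref{eq:rho}, sensitivity means that $\rho(t)\to0$, where we drop the index $n$. For both noises and $u\in(0,1)$,
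\[
u\,\eps(t)\leq\eps(ut)\leq\sqrt u\,\eps(t).
\]

Suppose that $\eps(t)W\to\infty$ in probability. Fix $u\in(0,1)$ and let $h=\min\{\eps(ut),\sqrt{c_0/n}\}$. By the assumption and \eqref{eq:trivial}, $hW\to\infty$ in probability. For any $A\geq1$, we have $W^{(h)}\geq hW/A$ if $hn\leq A$, and $W^{(h)}\geq A(N+1)/n$ otherwise. Thus $\limsup_n\P(W^{(h)}\leq K)\leq K/A$ for all $K>0$ and $A\geq1$. So $W^{(h)}\to\infty$ in probability, and $\|\Pi_hF\|\to0$ by \eqref{eq:cons1}.

The function $g=e^{-tH}F$ satisfies $\|g\|\leq1$ and $t\cE(g)\leq1$. Since $\mathsf t(h)\leq ut$, Lemma \ref{l:poincare} gives
\[
\rho(t)=\langle F,g\rangle\leq\|\Pi_hF\|+\|g-\Pi_hg\|\leq o(1)+C\sqrt u.
\]
As $u$ is arbitrary, $\rho(t)\to0$.

Conversely, suppose that $\rho(t)\to0$. Let $\lambda$ be distributed according to the spectral measure of $H$ associated with $F$. Then $\rho(t)=\E[e^{-t\lambda}]$, so $t\lambda\to\infty$ in probability. Hence $R(ut)=\E[(1+ut\lambda)^{-1}]\to0$ for each fixed $u\in(0,1)$. Proposition \ref{p:stab} at time $ut$, with $w=A/\eps(t)$, gives
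\[
\P(\eps(t)W\leq A)\leq R(ut)+CA\sqrt u.
\]
Let $n\to\infty$ and then $u\to0$.
\end{proof}

\section{Almost regular case}\label{s:reg}

When the degrees are comparable, using \eqref{eq:cons3} at all dyadic scales gives the exact order of the covariance. Constants in this section may depend on $\kappa$.

\begin{proof}[Proof of Theorem \ref{t:regular}]
Put $\Gamma(t)=\frac1n+\frac1{1+m\eps(t)}$. By \eqref{eq:rho}, we must show that $\rho\asymp\Gamma$. Write $\eps=\eps(t)$, and note that $n\delta\asymp m\asymp n\Delta$.

We begin with the upper bound. It is trivial if $\eps<1/m$. Since $\rho$ is non-increasing and $\Gamma(t)\asymp1/n$ when $\eps\geq c_0/\Delta$, we may assume that $1/m\leq\eps\leq c_0/\Delta$. Let $K$ be the largest integer with $2^{-K}\eps\geq1/m$. Put $\pi_i=\Pi_{2^{-i}\eps}$ for $0\leq i\leq K$, and let $\pi_{K+1}$ be the identity. These projections increase with $i$, and
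\[
\|\pi_iF\|^2\leq\frac{C2^i}{m\eps},\qquad0\leq i\leq K+1.
\]
For $i\leq K$ this is \eqref{eq:cons3}, and for $i=K+1$ it holds because $2^{K+1}>m\eps$. If $\|g\|^2+t\cE(g)\leq1$, then Lemma \ref{l:poincare} gives $\|g-\pi_ig\|\leq C2^{-i}$ for $i\leq K$. Therefore
\[
|\langle F,g\rangle|=\Big|\langle\pi_0F,g\rangle+\sum_{i=0}^K\langle\pi_{i+1}F,g-\pi_ig\rangle\Big|\leq\frac C{\sqrt{m\eps}}\sum_{i\geq0}2^{-i/2}.
\]
By \eqref{eq:var} and \eqref{eq:rhoR}, $\rho(t)\leq R(t)\leq C/(m\eps)$, as required.

For the lower bound, apply Proposition \ref{p:stab} with $w=k\Delta$, where $1\leq k\leq n$ is an integer. We have $\P(W\leq w)\geq\P(N<k)\geq k/(2n)$, and $\Theta_w\leq k\Delta\cdot\kappa k/n$ by \eqref{eq:trivial}. Hence $R(t)\geq k/(4n)$ whenever $k\leq c/(\eps\Delta)$. Take the largest admissible $k$, and recall that $R\geq1/n$ in all cases. This gives $R(t)\geq c\,\Gamma(t)$ for every $t$.

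It remains to pass from $R$ to $\rho$. By monotonicity, we may assume that $m\eps\geq1$. Then $\Gamma(At)\geq\Gamma(t)/\sqrt A$ for $A\geq1$. Also $1+m\eps(ut)\geq\sqrt u\,m\eps$ for $u\leq1$, so the upper bound gives $\rho(ut)\leq C\,\Gamma(t)/\sqrt u$. Splitting the integral in \eqref{eq:R} at $1/A$, we find
\[
\frac{c\,\Gamma(t)}{\sqrt A}\leq R(At)\leq\rho(t)+\frac1A\int_0^1\rho(ut)\,du\leq\rho(t)+\frac{C\,\Gamma(t)}A.
\]
Taking $A$ to be a large constant completes the proof.
\end{proof}

\section{Examples}\label{s:ex}

The counterexamples in Theorem \ref{t:examples} rest on the following lemma, which confines the chain to one side of a bottleneck.

\begin{lemma}\label{l:confine}
Suppose that $A\subset V$ induces a connected subgraph and is joined to its complement by a single edge. Suppose also that two independent walks on this subgraph meet in mean time at most $\sqrt n$, from any starting points. Then, as $n\to\infty$,
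\begin{equation}
\P(Y_0,\dots,Y_N\in A)\geq(|A|/n)^2-o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $D_A$ be the dictator of the voter model on the subgraph, driven by the rings of $\theta$ inside $A$, and let $F^A=\one_{D_A}$. The coefficient $\hat F^A_v(S)$ vanishes unless $v$ and all the edges of $S$ lie in $A$. By Cauchy--Schwarz and Lemma \ref{l:chaos},
\[
\P(D=D_A)=\langle F,F^A\rangle\leq\P(Y_0,\dots,Y_N\in A)^{1/2}.
\]
Let $T=n^{3/4}$. The line of descent of the winning opinion in $G$, read backward from time $T$ to time $0$, is a stationary random walk. It starts in $A$ with probability $|A|/n$, and its expected number of exits from $A$ is $T/n$. In the model on the subgraph, all lines of descent from time $T$ merge by time $0$, except with probability at most $n^22^{-\lfloor T/(2\sqrt n)\rfloor}$. This follows from Markov's inequality, the Markov property, and a union bound over pairs.

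If these lines merge and the winning line stays in $A$, then $D=D_A$. Hence $\P(D=D_A)\geq|A|/n-o(1)$.
\end{proof}

We apply the lemma to cliques, where two walks meet at rate $2$, and to the rook graph $K_r\square K_r$. The latter has vertex set $\{1,\dots,r\}^2$, with two vertices adjacent when they differ in exactly one coordinate, so its degree is $2(r-1)$. The number of coordinates in which two walks differ jumps from $2$ to $1$ at rate $4$, from $1$ to $2$ at rate $2(r-1)$, and from $1$ to $0$ at rate $2$. The mean meeting time is therefore at most $(r+2)/4$.

\begin{proof}[Proof of Theorem \ref{t:examples}]
It suffices to define the graphs for large $n$. By \eqref{eq:trivial}, $(N+1)/n$ is tight in $(0,\infty)$.

(a) Take a rook graph with $r=\lfloor\sqrt{n-n/\log n}\rfloor$. Form a star on the remaining vertices, and join its center to one vertex of the rook graph. Then $|E_n|\sim n^{3/2}$ and $\Delta_n\sim n/\log n$, so $n\Delta_n/|E_n|\to\infty$. By Lemma \ref{l:confine}, $W_n\leq2r(N+1)$ with probability tending to one. Hence $W_n/|E_n|$ is tight, and Theorem \ref{t:main} gives dynamical exclusion stability.

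(b) Take a rook graph with $r=\lfloor\sqrt{n/2}\rfloor$ and a clique on the remaining vertices, joined by one edge. Then $|E_n|\asymp n\Delta_n\asymp n^2$ and
\[
c\sqrt n\,(N+1)\leq W_n\leq n(N+1).
\]
Apply Lemma \ref{l:confine} to each side. Each of the events $\{W_n\leq2r(N+1)\}$ and $\{W_n\geq n(N+1)/3\}$ has probability at least $1/4-o(1)$. Thus $\eps W_n\to0$ in probability if and only if $\eps n^2\to0$, and $\eps W_n\to\infty$ in probability if and only if $\eps n^{3/2}\to\infty$. Since $\eps\asymp\min\{t_n,\sqrt{t_n}\}/n^2$, Theorem \ref{t:criterion} gives the claim.

(c) On a star, \eqref{eq:lazy} shows that the chain moves to the center with probability at least $1/16$ from every vertex. As $N$ is independent of the chain, $W_n\geq nN/32$ with probability tending to one. Together with \eqref{eq:trivial}, this shows that $W_n/n^2$ is tight in $(0,\infty)$. Since $\eps\asymp\min\{t_n,\sqrt{t_n}\}/n$, we conclude by Theorem \ref{t:criterion}.
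\end{proof}

The same estimates on $W_n$ justify the remark on the Brownian noise. The graphs in (a) are stable at $\sqrt{t_n}=n^{-7/4}$, although $n\Delta_n\sqrt{t_n}\to\infty$. Stars are sensitive at the same noise level, although $|E_n|\sqrt{t_n}\to0$.

\end{document}
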